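\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact small value asymptotics for supercritical\\ branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cW$ be the limit of a normalized supercritical Galton--Watson process with immigration. Chu, Li and Ren found the order of $\P(\cW\le\eps)$, or of its logarithm, as $\eps\to0^+$. We obtain the exact asymptotics, with an expansion to all orders, in every regime. The only moment assumptions are those needed for $\cW$ to exist; the $X\log X$ condition is not required. The formulas contain periodic functions. For rational generating functions, we determine exactly when the leading one is constant.

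\medskip\noindent\textit{Keywords:} immigration; near-constancy; small value probability; supercritical Galton--Watson process.
\end{abstract}

\section{Introduction and main results}

The small value problem for a nonnegative random variable asks how quickly its distribution function vanishes at the origin. For the limit of a supercritical branching process, whose law is rarely explicit, the answer measures the cost of keeping the population small for a long time. This paper gives the exact answer for Galton--Watson processes with immigration.

Let $(Z_n)$ be a Galton--Watson process with $Z_0=1$ and offspring variable $X$. Write $p_j=\P(X=j)$, $f(s)=\E s^X$ and $m=\E X$, and let $\rho$ be the extinction probability. The process with immigration is defined by
\[
\cZ_0=Y_0,\qquad \cZ_{n+1}=X_1^n+\dots+X^n_{\cZ_n}+Y_{n+1},
\]
where the $X_i^n$ are copies of $X$, the $Y_n$ are copies of a variable $Y$, and all are independent. Write $q_j=\P(Y=j)$ and $h(s)=\E s^Y$. We exclude the trivial cases in which $X$ is constant or $q_0=1$, and assume only that
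\begin{equation}\label{ass}
1<m<\infty\qquad\text{and}\qquad \E\log^+Y<\infty .
\end{equation}
By the theorems of Seneta and Heyde \cite{He,Se}, there are constants $c_n$ with $c_{n+1}/c_n\to m$ such that
\[
Z_n/c_n\to W,\qquad \cZ_n/c_n\to\cW\qquad\text{a.s.},
\]
where both limits are finite and $\P(W=0)=\rho$. If $\E\log^+Y=\infty$, the second limit is infinite. One may take $c_n=m^n$, and then $\E W=1$, precisely when $\E X\log^+X<\infty$.

Put $\gamma=\min\{j:p_j>0\}$ and $K=\min\{j:q_j>0\}$, and define
\[
\alpha=\frac{|\log h(\rho)|}{\log m},\qquad \tau=\frac{|\log f'(\rho)|}{\log m},\qquad \beta=\frac{\log\gamma}{\log m}
\]
whenever these are finite. Note that $h(\rho)=0$ if and only if $p_0=q_0=0$, and $f'(\rho)=0$ if and only if $p_0=p_1=0$.

Without immigration, the order of the left tail of $W$ goes back to Dubuc \cite{Du}. Exact equivalents were found by Biggins and Bingham \cite{BB93} when $p_1>0$, and by Fleischmann and Wachtel \cite{FW} when $p_0=p_1=0$. With immigration, the basic result is the following. We have merged its two power law cases into one.

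\begin{theorem}[Chu, Li and Ren \cite{CLR}]\label{old}
Assume \eqref{ass} and $\E X\log^+X<\infty$. As $\eps\to0^+$:

\textup{(a)} If $h(\rho)>0$, then $\P(\cW\le\eps)\asymp\eps^\alpha$.

\textup{(b)} If $p_0=q_0=0$ and $p_1>0$, then $\log\P(\cW\le\eps)\sim-\dfrac{K|\log p_1|}{2(\log m)^2}|\log\eps|^2$.

\textup{(c)} If $p_0=q_0=p_1=0$, then $-\log\P(\cW\le\eps)\asymp\eps^{-\beta/(1-\beta)}$.
\end{theorem}

Two parts of this theorem have since been sharpened. Sidorova \cite{Si} found an asymptotic equivalent in case (b), under the same moment conditions. Kutsenko \cite{K25} treated the part of case (a) where $p_0=0$ and $p_1>0$, for the process started from one individual. He obtained a convergent series for the density, assuming that $f$ and $h$ are analytic at $1$, together with two further conditions. In \cite{K26} he removed these two conditions for the process without immigration, still with $f$ analytic at $1$. To our knowledge, case (c) and the rest of case (a) are known only in the form of Theorem~\ref{old}.

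Our main result covers all cases under \eqref{ass} alone. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\begin{theorem}\label{main}
Assume \eqref{ass}.

\textup{(a)} Let $h(\rho)>0$. If $f'(\rho)>0$, then for every $\eps>0$,
\begin{equation}\label{series}
\P(\cW\le\eps)=\sum_{j=0}^\infty a_j\,\eps^{\alpha+j\tau}\,V_j(\eps).
\end{equation}
Here $a_0=1$, the functions $V_j$ are continuous and strictly positive with $V_j(m\eps)=V_j(\eps)$, and $|a_j|\sup V_j\le C^{j+1}(j+1)^{-j\tau}$. If $f'(\rho)=0$, then for a function $V_0$ of the same kind,
\begin{equation}\label{oneterm}
\P(\cW\le\eps)=\eps^\alpha V_0(\eps)+O\big(\exp(-c\,\eps^{-\beta/(1-\beta)})\big)\qquad\text{as }\eps\to0^+ .
\end{equation}

\textup{(b)} Let $p_0=q_0=0$ and $p_1>0$. Put
\[
\Lambda(t)=Kt,\qquad D(t)=q_K^{\,t}\,p_1^{Kt(t+1)/2},
\]
and let $t=t(\eps)$ be the largest solution of $\eps=\Lambda(t)m^{-t}$. There are real analytic functions $A,B_0,B_1,\dots$ of period $1$, with $B_0>0$, such that for every $J\ge1$, as $\eps\to0^+$,
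\begin{equation}\label{expansion}
\P(\cW\le\eps)=\frac{D(t)\,e^{\Lambda(t)A(t)}}{\sqrt{\Lambda(t)}}\bigg(\sum_{j=0}^{J-1}\frac{B_j(t)}{\Lambda(t)^j}+O\big(\Lambda(t)^{-J}\big)\bigg).
\end{equation}

\textup{(c)} Let $p_0=q_0=p_1=0$. Then the conclusion of \textup{(b)} holds with
\[
\Lambda(t)=\frac{K\gamma}{\gamma-1}\,\gamma^t,\qquad D(t)=\big(q_K\,p_\gamma^{-K/(\gamma-1)}\big)^t,
\]
and $A<0$. In particular, there are positive real analytic functions $M_1,M_2$, multiplicatively periodic with period $m/\gamma$, such that
\begin{equation}\label{cform}
\P(\cW\le\eps)\sim M_2(\eps)\,\eps^{\theta}\exp\big(-M_1(\eps)\,\eps^{-\beta/(1-\beta)}\big),
\end{equation}
where
\[
\theta=\frac{1}{\log(m/\gamma)}\Big(\frac{\log\gamma}{2}+\frac{K\log p_\gamma}{\gamma-1}-\log q_K\Big).
\]
\end{theorem}

The coefficients $a_j$ and the functions $V_j$ are identified in Section~\ref{secA}. The functions $A$ and $B_0$ are given in \eqref{AB}; $A$ does not depend on the immigration law. The case $J=1$ of (b), under the $X\log X$ condition, is Sidorova's theorem. In case (c), immigration does not change the order of $\log\P(\cW\le\eps)$, but it changes both the constant in the exponent and the power $\theta$.

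Theorem~\ref{main} raises the question of whether the periodic functions really oscillate. In case (a), this is the question of whether $\asymp$ in Theorem~\ref{old} can be replaced by equivalence to a constant multiple of $\eps^\alpha$. Such oscillations are typically tiny \cite{BB91}, and the problem of deciding when they vanish goes back to Karlin and McGregor \cite{KMa,KMb}. We solve it for rational generating functions, a class that contains all laws with finite support. Let $T_\gamma$ be the Chebyshev polynomial, so that $T_\gamma(\cosh x)=\cosh\gamma x$.

\begin{theorem}\label{rigid}
Suppose that $f$ and $h$ are rational. In the three cases of Theorem~\ref{main}:

\textup{(a)} $V_0$ is constant if and only if there are an integer $\ell\ge1$ and a rational function $G\not\equiv0$ such that
\begin{equation}\label{cob}
G(f(s))=\big(h(s)/h(\rho)\big)^{\ell}\,G(s).
\end{equation}
In particular, $V_0$ is not constant if $\alpha$ is irrational.

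\textup{(b)} $A$ is constant if and only if $f$ has degree one.

\textup{(c)} $A$ is constant if and only if, for some $a>0$,
\begin{equation}\label{cheb}
\frac1{f(s)}=1-a+a\,T_\gamma\Big(1+\frac{1-s}{as}\Big).
\end{equation}
In \textup{(b)} and \textup{(c)}, $h$ need not be rational, and if $f$ is entire, then $A$ is never constant.
\end{theorem}

Part (b) is essentially due to Karlin and McGregor \cite{KMb} and is included for completeness. Non-oscillating examples built from Chebyshev polynomials are due to Hambly \cite{Ha}; part (c) shows that every rational example has this form. For polynomials with real Julia set, a related statement is in \cite{DGV}. Part (a) is specific to immigration, which can cancel the oscillations produced by the offspring law.

We do not classify the non-oscillating laws beyond the rational class. In particular, we do not know the analogue of part (a) for transcendental entire $f$ and $h$. Example~\ref{ex2} shows that part (b) already fails for algebraic $f$.

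Section~\ref{approach} describes the method. Theorem~\ref{main} is proved in Sections~\ref{secA} and~\ref{secBC}, and Theorem~\ref{rigid} in Section~\ref{secR}. Section~\ref{secE} contains two examples.

\section{Our approach}\label{approach}

For $\Re z\ge0$, let $\varphi(z)=\E e^{-zW}$ and $\Phi(z)=\E e^{-z\cW}$. Write $f_j$ for the $j$th iterate of $f$. Decompose $W$ according to the first generation, and split $\cW$ into the contribution of the $Y_0$ initial individuals and the rest. Since $c_{n+1}/c_n\to m$, this gives
\begin{equation}\label{fe}
\varphi(mz)=f(\varphi(z)),\qquad \Phi(mz)=h(\varphi(mz))\,\Phi(z).
\end{equation}
The proof of Theorem~\ref{main} uses only \eqref{fe} and $\P(W=0)=\rho$. It never uses the behaviour of $\varphi$ or $\Phi$ near $z=0$, which is why no further moments are needed.

In each regime we replace $\Phi$ by a function $\Phi_*$ that has the same behaviour at infinity and obeys an exact scaling law. When $h(\rho)>0$, we use the factorization of $\Phi$ from \cite{K25}. We observe that every term of the resulting series is a multiple of the Laplace transform of a positive measure. The series can therefore be inverted on the real axis, with no analytic continuation. When $h(\rho)=0$, we invert along a vertical line through a saddle point, as in \cite{FW,Si}. A single inequality, Lemma~\ref{major}, controls the tails of the integral in both (b) and (c).

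We begin with some standard estimates.

\begin{lem}\label{basic}
\textup{(i)} We have $|\varphi(z)|<1$ for $\Re z\ge0$, $z\ne0$, and $\varphi(z)\to\rho$ as $|z|\to\infty$ in this half-plane.

\textup{(ii)} If $p_0=0$, there is $\eta>0$ such that for $\Re z\ge0$ and $|z|\ge1$,
\[
|\varphi(z)|\le C|z|^{-\eta},\qquad \sum_{j\ge0}|\varphi(m^jz)|\le C|\varphi(z)| .
\]
If also $p_1=0$, then $\varphi(\lambda)\le e^{-c\lambda^\beta}$ for real $\lambda\ge1$.

\textup{(iii)} The law of $\cW$ has no atoms.
\end{lem}

\begin{proof}
(i) For $\Re z>0$ the inequality follows from $\P(W>0)>0$. Suppose that $|\varphi(iy)|=1$ for some $y\neq0$. Since $|f(s)|<1$ for $|s|<1$, \eqref{fe} gives $|\varphi(iym^{-j})|=1$ for all $j\ge0$. The difference of two independent copies of $W$ then lies in $(2\pi m^j/y)\mathbb Z$ for all $j$. So $W$ is a positive constant, and \eqref{fe} gives $f(s)=s^m$, which was excluded.

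Hence $|\varphi|\le s_0<1$ on the compact set $\{\Re z\ge0,\ 1\le|z|\le m\}$. The limit follows because $f_j\to\rho$ uniformly on $\{|s|\le s_0\}$.

(ii) If $p_0=0$, then $|f(s)|\le (f(s_0)/s_0)|s|$ for $|s|\le s_0$, and $f(s_0)<s_0$. This gives the first two bounds. The third follows from $f(s)\le s^\gamma$ on $[0,1]$, which implies $\varphi(m^j)\le\varphi(1)^{\gamma^j}$.

(iii) By \eqref{fe} and (i), $\limsup_{|y|\to\infty}|\Phi(iy)|\le h(\rho)^N$ for every $N$. Since $h(\rho)<1$, the characteristic function of $\cW$ vanishes at infinity.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{secA}

Let $h(\rho)>0$. The iterates $f_j$ converge to $\rho$ geometrically fast on compact subsets of the unit disc. Thus
\begin{equation}\label{H}
H(s)=\prod_{j\ge0}\frac{h(f_j(s))}{h(\rho)}
\end{equation}
is analytic for $|s|<1$. It has nonnegative Taylor coefficients at $0$, and $H(\rho)=1$. For $\lambda>0$ put
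\begin{equation}\label{PhiA}
\Phi_*(\lambda)=\Phi(\lambda)H(\varphi(m\lambda))=\lim_{N\to\infty}h(\rho)^{-N}\Phi(m^N\lambda).
\end{equation}
The limit shows that $\Phi_*(m\lambda)=m^{-\alpha}\Phi_*(\lambda)$. The product shows that $\Phi_*$ is the Laplace transform of a nonzero measure $\nu$ on $[0,\infty)$ that has the law of $\cW$ as a convolution factor. By Lemma~\ref{basic}(iii), $\nu$ has no atoms.

\begin{proof}[Proof of \eqref{series}]
Let $f'(\rho)>0$. The Koenigs function
\[
Q(s)=\lim_{j\to\infty}f'(\rho)^{-j}(f_j(s)-\rho)
\]
is analytic for $|s|<1$ and satisfies $Q\circ f=f'(\rho)Q$, $Q(\rho)=0$ and $Q'(\rho)=1$; see \cite[Section I.11]{AN}. It is positive on $(\rho,1)$, by the convexity of $f$. Put
\[
\varphi_*(\lambda)=Q(\varphi(\lambda))=\lim_{j\to\infty}f'(\rho)^{-j}\,\E\big[e^{-\lambda m^jW};\,W>0\big].
\]
Then $\varphi_*(m\lambda)=m^{-\tau}\varphi_*(\lambda)$. By the extended continuity theorem \cite[Section XIII.1]{Fe}, $\varphi_*$ is the Laplace transform of a nonzero measure $\mu$ on $[0,\infty)$.

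Let $U_j(x)=(\nu*\mu^{*j})[0,x]$. This function is continuous, because $\nu$ has no atoms. The scaling laws of $\Phi_*$ and $\varphi_*$, together with the uniqueness of Laplace transforms, give $U_j(mx)=m^{\alpha+j\tau}U_j(x)$. Hence
\[
V_j(x):=x^{-\alpha-j\tau}U_j(x)
\]
is continuous and multiplicatively periodic. It is positive for large $x$, and therefore for all $x>0$. For every $\lambda>0$,
\[
U_j(x)\le e^{\lambda x}\Phi_*(\lambda)\varphi_*(\lambda)^j\le C^{j+1}e^{\lambda x}\lambda^{-\alpha-j\tau}.
\]
The choice $\lambda=(j+1)/x$ gives $\sup V_j\le C^{j+1}(j+1)^{-j\tau}$.

Define $a_j$ by the Taylor expansion $1/H(f(Q^{-1}(u)))=\sum_ja_ju^j$ at $u=0$. Then $a_0=1$ and $|a_j|\le C^j$. As $\lambda\to\infty$, we have $\varphi(\lambda)\to\rho$ and $\varphi_*(\lambda)\to0$. So for all large $\lambda$, \eqref{PhiA} gives the absolutely convergent expansion
\[
\Phi(\lambda)=\sum_{j\ge0}a_j\,\Phi_*(\lambda)\varphi_*(\lambda)^j .
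\]
Move the terms with $a_j<0$ to the left. Both sides are then Laplace transforms of positive measures, and they are finite and equal on a half-line. The measures therefore coincide. Evaluating them on $[0,\eps]$ gives \eqref{series}.
\end{proof}

\begin{proof}[Proof of \eqref{oneterm}]
Now $\rho=0$. Define $U_0$ and $V_0$ as above, and expand $1/H(f(s))=1+\sum_{j\ge1}a_j's^j$ at $s=0$. Repeat the last step, with $\varphi$ in place of $\varphi_*$ and the law of $W$ in place of $\mu$. For all large $\lambda$ we get
\[
|\P(\cW\le\eps)-U_0(\eps)|\le e^{\lambda\eps}\Phi_*(\lambda)\sum_{j\ge1}|a_j'|\varphi(\lambda)^j\le Ce^{\lambda\eps-c\lambda^\beta},
\]
by Lemma~\ref{basic}(ii). Choosing $\lambda$ so that $\lambda\eps=c\lambda^\beta/2$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}(b) and (c)}\label{secBC}

In this section $p_0=q_0=0$, so that $1\le\gamma<m$ and $K\ge1$. Case (b) is $\gamma=1$, and case (c) is $\gamma\ge2$. The power series
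\[
\hat f(s)=\frac{f(s)}{p_\gamma s^\gamma},\qquad \hat h(s)=\frac{h(s)}{q_Ks^K}
\]
have nonnegative coefficients and equal $1$ at $s=0$. Put $b=0$ in case (b), and $b=(\log p_\gamma)/(\gamma-1)$ in case (c). For $\lambda>0$ define
\begin{align*}
g_1(\lambda)&=\sum_{j\ge0}\gamma^{-j-1}\log\hat f(\varphi(m^j\lambda)), & g_2(\lambda)&=\log\hat h(\varphi(\lambda))-Kg_1(\lambda),\\
k(\lambda)&=\log\varphi(\lambda)+b+g_1(\lambda), & \Phi_*(\lambda)&=\Phi(\lambda)\exp\sum_{j\ge1}g_2(m^j\lambda).
\end{align*}
By Lemma~\ref{basic}(ii), for $\Re z>0$ and $|z|$ large, the functions $g_1(z)$, $g_2(z)$ and $\sum_{j\ge1}g_2(m^jz)$ are analytic and $O(|\varphi(z)|)$. The finitely many initial terms of each series are real analytic on $(0,\infty)$. Hence so are $k$ and $\log\Phi_*$.

We have
\[
\log\varphi(m\lambda)=\gamma\log\varphi(\lambda)+\log p_\gamma+\log\hat f(\varphi(\lambda)),\qquad
g_1(m\lambda)=\gamma g_1(\lambda)-\log\hat f(\varphi(\lambda)).
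\]
Together with \eqref{fe}, these identities give the exact scaling laws
\begin{equation}\label{scale}
k(m\lambda)=\begin{cases}k(\lambda)+\log p_1&\text{in (b)},\\ \gamma k(\lambda)&\text{in (c)},\end{cases}
\qquad\quad \Phi_*(m\lambda)=q_K\,e^{K(k(m\lambda)-b)}\,\Phi_*(\lambda).
\end{equation}
The functions $k$ and $\log\Phi_*$ extend analytically to a complex neighbourhood of $[1,m]$. By \eqref{scale}, they extend to a sector $\Sigma$ around $(0,\infty)$, which we take inside the right half-plane. By the identity theorem,
\begin{equation}\label{approx}
\Phi(z)=\Phi_*(z)\big(1+O(|\varphi(z)|)\big)\qquad\text{as }z\to\infty\text{ in }\Sigma .
\end{equation}

Each $\hat f(\varphi(m^j\lambda))$ is the Laplace transform of a positive measure, so its logarithm is convex and nonincreasing. Since $W$ is not constant, it follows that
\[
k'<0,\qquad k''\ge(\log\varphi)''>0 .
\]
Also $k'(m\lambda)=(\gamma/m)k'(\lambda)$. Hence $-k'$ is a decreasing bijection of $(0,\infty)$.

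Let $\Lambda(t)$ and $D(t)$ be as in the theorem. For real $t$ and $z\in\Sigma$ put
\[
k_t(z)=\begin{cases}k(m^tz)-t\log p_1&\text{in (b)},\\ \gamma^{-t}k(m^tz)&\text{in (c)},\end{cases}
\qquad\quad L_t(z)=\frac{\Phi_*(m^tz)}{D(t)\,e^{\Lambda(t)k_t(z)}} .
\]
By \eqref{scale}, $k_{t+1}=k_t$. Moreover,
\[
\frac{\Phi_*(m^{t+1}z)}{\Phi_*(m^tz)}=\begin{cases}q_K\,p_1^{K(t+1)}\,e^{Kk_t(z)}&\text{in (b)},\\ q_K\,e^{-Kb}\,e^{K\gamma^{t+1}k_t(z)}&\text{in (c)}.\end{cases}
\]
In both cases the right side equals $\frac{D(t+1)}{D(t)}e^{(\Lambda(t+1)-\Lambda(t))k_t(z)}$. Therefore $L_{t+1}=L_t$.

Let $z_t>0$ be the unique solution of $k_t'(z)=-1$. By the implicit function theorem, $z_t$ is real analytic in $t$, and it has period $1$. Define
\begin{equation}\label{AB}
A(t)=z_t+k_t(z_t)=\min_{z>0}\big(z+k_t(z)\big),\qquad B_0(t)=\frac{L_t(z_t)}{z_t\sqrt{2\pi k_t''(z_t)}}>0 .
\end{equation}
In case (c), $k(\lambda)=\lim_j\gamma^{-j}\log\varphi(m^j\lambda)\le\log\varphi(\lambda)<0$. So $-k(\lambda)\asymp\lambda^\beta$ on $(0,\infty)$ by \eqref{scale}. Taking $z$ small in \eqref{AB} shows that $A<0$.

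The next lemma handles the part of the inversion integral away from the saddle point.

\begin{lem}\label{major}
For $u>0$ and real $y$, let $\sigma(u,y)=|\varphi(u+iy)|/\varphi(u)$. For every integer $N\ge1$,
\[
|\Phi(m^N(u+iy))|\le\Phi(m^Nu)\,\sigma(u,y)^{K(\gamma+\gamma^2+\dots+\gamma^N)} .
\]
Moreover, if $\delta>0$ and $u$ stays in a compact subset of $(0,\infty)$, then $\int_{|y|>\delta}\sigma(u,y)^x\,dy\le Ce^{-cx}$ for all large $x$, uniformly in $u$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma(u,y)\le1$. If $|s|\le\kappa s_0$ with $\kappa,s_0\in[0,1]$, then $|f(s)|\le\kappa^\gamma f(s_0)$ and $|h(s)|\le\kappa^Kh(s_0)$. By induction, $|\varphi(m^j(u+iy))|\le\sigma^{\gamma^j}\varphi(m^ju)$. Insert this bound in
\[
\Phi(m^Nz)=\Phi(z)\prod_{j=1}^Nh(\varphi(m^jz))
\]
and use $|\Phi(u+iy)|\le\Phi(u)$. This proves the first claim.

If $\sigma(u,y)=1$, then $e^{-iyW}$ is a.s.\ constant, so $y=0$ by Lemma~\ref{basic}(i). By continuity and Lemma~\ref{basic}(ii), we get $\sigma(u,y)\le\min(1-c,\,C|y|^{-\eta})$ for $|y|>\delta$. The second claim follows.
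\end{proof}

\begin{proof}[Proof of \eqref{expansion}]
Abbreviate $\Lambda=\Lambda(t)$, $D=D(t)$ and $A=A(t)$. Recall that $\eps m^t=\Lambda$, and that $t\to\infty$ as $\eps\to0^+$. The law of $\cW$ has no atoms, and $|\Phi(z)|\le|\varphi(z)|\le C|z|^{-\eta}$ for $|z|\ge1$. Laplace inversion along the line with real part $m^tz_t$ therefore gives the absolutely convergent integral
\begin{equation}\label{inv}
\P(\cW\le\eps)=\frac1{2\pi}\int_{-\infty}^\infty e^{\Lambda z}\,\Phi(m^tz)\,\frac{dy}{z},\qquad z=z_t+iy .
\end{equation}
By periodicity, we can fix $\delta>0$, independent of $t$, such that the disc $|z-z_t|\le2\delta$ lies in $\Sigma$ and
\begin{equation}\label{gauss}
\Re\big(z+k_t(z)\big)\le A-cy^2\qquad\text{for }z=z_t+iy,\ |y|\le\delta .
\end{equation}
By Lemma~\ref{basic}(ii), $|\varphi(m^tz)|\le\varphi(m^tz_t)\le Ce^{-c\Lambda}$ in both cases. So \eqref{approx} gives
\begin{equation}\label{local}
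\Phi(m^tz)=D\,e^{\Lambda k_t(z)}L_t(z)\big(1+O(e^{-c\Lambda})\big),\qquad |y|\le\delta .
\end{equation}

For $|y|>\delta$, apply Lemma~\ref{major} with $N=\lfloor t\rfloor$ and $u=m^{t-N}z_t$. Since $K(\gamma+\dots+\gamma^N)\ge c\Lambda$, this range contributes at most
\[
Ce^{\Lambda z_t}\Phi(m^tz_t)e^{-c\Lambda}\le CDe^{\Lambda A}e^{-c\Lambda}
\]
to \eqref{inv}. Here we used \eqref{local} at $y=0$. Combining this with \eqref{gauss} and \eqref{local}, we obtain
\[
\frac{\P(\cW\le\eps)}{De^{\Lambda A}}=\frac1{2\pi}\int_{-\delta}^{\delta}e^{\Lambda(z+k_t(z)-A)}\frac{L_t(z)}{z}\,dy+O(e^{-c\Lambda}).
\]

It remains to apply Laplace's method, which is uniform in $t$ by periodicity. Put $y=v/\sqrt\Lambda$. By \eqref{gauss}, the range $|v|>\Lambda^{1/10}$ contributes $O(\exp(-c\Lambda^{1/5}))$. On the remaining range, Taylor's formula writes the integrand as
\[
e^{-k_t''(z_t)v^2/2}\bigg(\sum_{j=0}^{2J-1}\Lambda^{-j/2}\,\Pi_{j,t}(iv)+O\big(\Lambda^{-J}(1+v^{6J})\big)\bigg).
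\]
Here $\Pi_{0,t}=L_t(z_t)/z_t$, and $\Pi_{j,t}$ is a real polynomial with the parity of $j$. Its coefficients are polynomials in the derivatives of $k_t(z)$ and $L_t(z)/z$ at $z_t$. The terms with $j$ odd integrate to zero. This proves \eqref{expansion} with
\[
B_j(t)=\frac1{2\pi}\int_{-\infty}^\infty e^{-k_t''(z_t)v^2/2}\,\Pi_{2j,t}(iv)\,dv .
\]
These functions are real analytic with period $1$, and $B_0$ agrees with \eqref{AB}.

In case (c), $\eps$ is a constant multiple of $(\gamma/m)^t$. Hence $\Lambda$ is a constant multiple of $\eps^{-\beta/(1-\beta)}$, and $D/\sqrt\Lambda$ is a constant multiple of $\eps^\theta$. This gives \eqref{cform}.
\end{proof}

\section{Proof of Theorem \ref{rigid}}\label{secR}

We use the Koenigs and B\"ottcher theorems on local normal forms. We also use the fact that a rational map of degree $d\ge2$ has at most two points with finite backward orbit, and that each of them is fixed by the second iterate with local degree $d^2$. See \cite{Mi} for these results.

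Let $f$ be rational or entire. Then $f$ is analytic at $1$, and we may take $c_n=m^n$. (Another norming multiplies $W$ and $\cW$ by a constant, which does not affect the statement.) The function $\varphi(\lambda)=\lim_nf_n(e^{-\lambda/m^n})$ is the Koenigs linearizer at the repelling fixed point $1$. So it is analytic at $0$, with $\varphi'(0)=-1$. By \eqref{fe}, it extends to a meromorphic function on $\C$, which is entire if $f$ is.

\begin{proof}[Proof of \textup{(b)} and \textup{(c)}]
The convex function $k$ is determined by the function $x\mapsto\min_{\lambda>0}(x\lambda+k(\lambda))$. In case (b), this minimum equals $A(t)+t\log p_1$ at $x=m^{-t}$. In case (c), it equals $\gamma^tA(t)$ at $x=(\gamma/m)^t$. Hence $A$ is constant if and only if
\[
e^{k(\lambda)}=c\lambda^{-\tau}\ \text{ in (b)},\qquad k(\lambda)=-c\lambda^\beta\ \text{ in (c)}.
\]
By the definition of $k$, we have $e^{k(\lambda)}=\chi(\varphi(\lambda))$ for large $\lambda$, where
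\[
\chi(s)=e^bs\prod_{j\ge0}\hat f(f_j(s))^{\gamma^{-j-1}}
\]
is analytic and invertible near $0$.

(b) Suppose that $A$ is constant. Then $\varphi(\lambda)=\chi^{-1}(c\lambda^{-\tau})$ for large $\lambda>0$. By continuation, this holds for large $|\lambda|$ with $|\arg\lambda|\le\pi$. So $\varphi$ tends to $0$ at infinity. It is thus a nonconstant rational function, and it is not entire. So $f$ is not entire, and comparing degrees in \eqref{fe} gives $\deg f=1$. Conversely, if $\deg f=1$, then $\varphi(\lambda)=1/(1+\lambda)$ and $k(\lambda)=-\log\lambda$.

(c) Suppose that $k(\lambda)=-c\lambda^\beta$. The function $\psi(x)=\varphi((x/c)^{1/\beta})$ is meromorphic on $\C\setminus(-\infty,0]$, and it equals $\chi^{-1}(e^{-x})$ for large $\Re x$. Hence $\psi(x)=\psi(x+2\pi i)$ for $\Re x>0$. This identity continues $\psi$ meromorphically to a neighbourhood of $0$. Since $1-\psi(x)\sim(x/c)^{1/\beta}$ as $x\to0^+$, the number $j=1/\beta>1$ is an integer.

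It follows that $\psi$ is meromorphic on $\C$, has period $2\pi i$, and is invariant under rotation by $2\pi/j$. If $j\ge3$, then $\psi$ is doubly periodic. This is impossible, because $\psi\not\equiv0$ and $\psi\to0$ uniformly as $\Re x\to\infty$.

So $j=2$, and $\psi$ is even. As a function of $e^{-x}$, it is meromorphic on the whole sphere. Therefore $\psi(x)=\Psi(\cosh x)$, where $\Psi$ is rational with a simple zero at $\infty$. Such a $\Psi$ has a finite pole. So $\varphi$ is not entire, and neither is $f$.

By \eqref{fe}, $f\circ\Psi=\Psi\circ T_\gamma$, so $\deg f=\gamma$. Since $f$ has a zero of order $\gamma$ at $0$, it has no other zero on the sphere. Hence $\varphi(m\lambda)=0$ implies $\varphi(\lambda)=0$. As $\varphi(0)=1$, the function $\varphi$ has no zeros. Thus $1/\Psi$ is a polynomial of degree one, say $1/\Psi(w)=1-a+aw$, and $a>0$ because $\psi>0$ on $(0,\infty)$. This is \eqref{cheb}.

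Conversely, \eqref{cheb} implies that $m=\gamma^2$ and $\varphi(\lambda)=1/(1-a+a\cosh\sqrt{2\lambda/a})$. Then $k(\lambda)=-\sqrt{2\lambda/a}$.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Let $H$ and $\Phi_*$ be as in Section~\ref{secA}. By the uniqueness of Laplace transforms, $V_0$ is constant if and only if the multiplicatively periodic function $\lambda^\alpha\Phi_*(\lambda)$ is constant.

Suppose that \eqref{cob} holds. Then $G(f(s))/G(s)\to1$ as $s\to\rho$. Since $0\le f'(\rho)<1$, $G$ has neither a zero nor a pole at $\rho$. Letting $s\to1$ in \eqref{cob} shows that $G$ vanishes at $1$ to order $\ell\alpha$. In particular, $\alpha$ is rational. The product \eqref{H} telescopes to $H^\ell=G(\rho)/G$. By \eqref{PhiA}, $\lambda^\alpha\Phi_*(\lambda)$ then has a limit as $\lambda\to0^+$, so it is constant.

Conversely, suppose that $\lambda^\alpha\Phi_*(\lambda)$ is constant. The function $r=-H'/H$ is meromorphic in the unit disc and analytic at $\rho$. By \eqref{H},
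\begin{equation}\label{lin}
f'(s)\,r(f(s))=r(s)+h'(s)/h(s).
\end{equation}
The product $\Phi(\lambda)=\prod_{j\ge0}h(\varphi(m^{-j}\lambda))$ is meromorphic on $\C$. Take the logarithmic derivative of the constant function $\lambda^\alpha\Phi(\lambda/m)H(\varphi(\lambda))$. For $\lambda>0$ this gives
\begin{equation}\label{v}
r(\varphi(\lambda))=v(\lambda):=\frac1{\varphi'(\lambda)}\bigg(\frac\alpha\lambda+\frac{\Phi'(\lambda/m)}{m\,\Phi(\lambda/m)}\bigg),
\end{equation}
and $v$ is meromorphic on $\C$.

We claim that $r$ is rational. Let $d=\deg f$. If $d=1$, then $\varphi$ is a M\"obius map with $\varphi(\infty)=\rho$. In that case $r=v\circ\varphi^{-1}$ is meromorphic on the sphere away from $\rho$, and it is analytic at $\rho$, so the claim holds. For $d\ge2$ we prove the claim in Steps 1--3, by uniformizing the Riemann surface of $r$. This is a familiar device in complex dynamics; compare \cite{BE}.

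\smallskip
\emph{Step 1: lifting $f$.} Let $S$ be the Riemann surface of the complete analytic continuation of $r$ over the sphere, with poles and algebraic branch points included \cite{We}. It carries a projection $\pi$ to the sphere and a meromorphic function $\tilde r$. Let $x_\rho\in S$ be the germ of $r$ at $\rho$. By construction, $S$ has the following two properties.
\begin{itemize}
\item Distinct unramified points over the same point of the sphere carry distinct germs $\tilde r\circ\pi^{-1}$.
\item Let $u_1,u_2$ be meromorphic on a connected Riemann surface, with $u_1$ nonconstant, and suppose that $u_2=r\circ u_1$ on some open set where $|u_1|<1$. Then there is a unique holomorphic map $\iota$ into $S$ with $u_1=\pi\circ\iota$ and $u_2=\tilde r\circ\iota$.
\end{itemize}
By \eqref{v}, the second property applies to the pair $(\varphi,v)$ and gives a nonconstant map $\iota:\C\to S$. By \eqref{lin}, it also applies to the pair $\big(f\circ\pi,\ (\tilde r+(h'/h)\circ\pi)/(f'\circ\pi)\big)$ and gives a map $F:S\to S$. With $\omega=\tilde r\,d\pi$, we have
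\begin{equation}\label{lift}
\pi\circ F=f\circ\pi,\qquad F^*\omega=\omega+\pi^*(dh/h),\qquad F(\iota(\lambda))=\iota(m\lambda).
\end{equation}
The last identity holds for $\lambda>0$, and hence everywhere.

The map $F$ fixes $x_\rho$ and $x_1=\iota(0)$. The projection $\pi$ is unramified at both points; at $x_1$ this follows from $\varphi'(0)\ne0$. So the two multipliers are $f'(\rho)<1$ and $m>1$.

By \eqref{lift}, the germ at $x$ can be recovered from $\pi(x)$ and the germ at $F(x)$, provided that $x$ lies outside a countable set. Thus
\begin{equation}\label{inj}
x\mapsto(\pi(x),F(x))\quad\text{is injective off a countable set.}
\end{equation}
Since $F$ is an open map, it follows that $F$ is at most $d$-to-one.

As $\iota$ is nonconstant, $S$ is not hyperbolic. So $S$ is a sphere, a plane, a punctured plane or a torus. A holomorphic self-map of a torus is affine, and a boundedly many-to-one self-map of $\C\setminus\{0\}$ is a monomial. For such maps all fixed points have the same multiplier, so these two cases do not occur. Hence either $S$ is the sphere, or $S=\C$ and $F$ is a polynomial of degree $d'\ge2$.

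\smallskip
\emph{Step 2: $\pi$ and $\omega$ are rational.} This is clear if $S$ is the sphere, so let $S=\C$. Near infinity choose a B\"ottcher coordinate $w$, defined for $|w|>R_0>1$, in which $F(w)=w^{d'}$. Let $\Gamma$ be the group of roots of unity whose order divides a power of $d'$. It is dense in the unit circle. For each $\zeta\in\Gamma$, some iterate of $F$ identifies $w$ with $\zeta w$. So some $f_j$ identifies $\pi(w)$ with $\pi(\zeta w)$.

Let $\chi$ be a Koenigs or B\"ottcher coordinate of $f$ at $\rho$, and let $\Delta=\{|\chi|<\delta\}$ be a small disc around $\rho$. If $s,s'\in\Delta$ and $f_j(s)=f_j(s')$, then $|\chi(s)|=|\chi(s')|$.

Suppose that $\pi(w)\in\Delta$, and consider the circle through $w$ centred at $0$. On the open part of this circle that $\pi$ maps into $\Delta$, the function $|\chi\circ\pi|$ is constant, by the density of $\Gamma$. That part is therefore also closed, so it is the whole circle.

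Thus each component of $\{|w|>R_0:\pi(w)\in\Delta\}$ is an annulus $R_1<|w|<R_2$ on which $|\chi\circ\pi|$ depends only on $|w|$. Since zeros are isolated, $\chi\circ\pi$ has no zeros there. So $\log|\chi\circ\pi|$ is harmonic and radial, and hence affine in $\log|w|$. Being smaller than $\log\delta$, it cannot tend to $\log\delta$ at both ends. Therefore $R_1=R_0$ or $R_2=\infty$.

It follows that, near infinity, $\pi$ either stays in $\Delta$ or stays outside $\Delta$. By the Casorati--Weierstrass theorem, $\pi$ is rational.

Now write $\omega=\xi(x)\,dx$. By \eqref{lift}, $F'(x)\xi(F(x))=\xi(x)+\xi_0(x)$, where $\xi_0=(h\circ\pi)'/(h\circ\pi)$ is bounded near infinity. For large $|x|$, the point $x$ is a pole of $\xi$ if and only if $F(x)$ is. A pole at a large $w$ would then produce poles at all points $\zeta w$ with $\zeta\in\Gamma$, which is impossible. So $\xi$ has no poles near infinity, and there it satisfies
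\[
|\xi(F(x))|\le\tfrac12|\xi(x)|+C .
\]
Iterating from a compact annulus $R\le|w|\le R^{d'}$ shows that $\xi$ is bounded near infinity. Hence $\omega$ is rational.

\smallskip
\emph{Step 3: $r$ is rational.} We now regard $F$, $\pi$ and $\omega$ as defined on the sphere. By \eqref{lift}, $\deg F=d\ge2$. By \eqref{inj}, for generic $s$ the map $F$ sends the finite fibre $\pi^{-1}(s)$ injectively, hence bijectively, onto $\pi^{-1}(f(s))$. Let $\bar r(s)$ be the average of $\tilde r$ over $\pi^{-1}(s)$. Then $\bar r$ is a rational solution of \eqref{lin}. So the rational form $\omega_0=\omega-\pi^*(\bar r\,ds)$ satisfies $F^*\omega_0=\omega_0$.

Suppose that $\omega_0\ne0$, and let $j$ be its order at $x_1$. Comparing leading terms gives $m^{j+1}=1$, so $x_1$ is a pole. Then every iterated preimage of $x_1$ is a pole. There are infinitely many of these, since $x_1$ is a repelling fixed point. This contradiction shows that $\omega_0=0$. Hence $r=\bar r$, and the claim is proved.

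\smallskip
\emph{Step 4: residues.} Let $d\ge1$ again. The rational form $\omega=r\,ds$ on the sphere satisfies $f^*\omega-\omega=dh/h$. Call a point \emph{bad} if $\omega$ has a multiple pole there, or a simple pole whose residue is not a rational number. The form $dh/h$ has only simple poles, with integer residues. So $s$ is bad if and only if $f(s)$ is bad, and there are only finitely many bad points.

If $d\ge2$, a bad point $s$ is therefore fixed by $f_2$ with local degree $d^2$. At $s$, the form $f_2^*\omega-\omega$ then has a multiple pole, or a simple pole with residue $(d^2-1)\operatorname{Res}_s\omega$. Both are impossible, since this form is the logarithmic differential of $h\cdot(h\circ f)$.

If $d=1$, a bad point is periodic, so it is $\rho$ or $1$. The form $\omega$ is regular at $\rho$. Its pole at $1$ is simple by \eqref{v}, and the residue there is rational by the residue theorem.

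So there are no bad points. Hence $\ell\omega=dG/G$ for some integer $\ell\ge1$ and some rational function $G$ with $G(\rho)\ne0,\infty$. Integrating \eqref{lin} shows that $(G\circ f)/(h^\ell G)$ is constant. Evaluating at $\rho$ gives \eqref{cob}.
\end{proof}

\section{Two examples}\label{secE}

\begin{example}
For every offspring law with $\E X\log^+X<\infty$, some immigration law removes the oscillation. Take $q_j=\P(X>j)/m$, that is,
\[
h(s)=\frac{1-f(s)}{m(1-s)} .
\]
Then \eqref{ass} holds. With $c_n=m^n$, the product $\prod_{j\ge0}h(\varphi(m^{-j}\lambda))$ telescopes to
\[
\Phi(\lambda)=\frac{1-\varphi(m\lambda)}{m\lambda}.
\]
So $\cW$ has density $m^{-1}\P(W>x/m)$, and $\P(\cW\le\eps)\sim(1-\rho)\eps/m$. For rational $f$, this is the case $G(s)=1-s$, $\ell=1$ of \eqref{cob}.
\end{example}

\begin{example}\label{ex2}
When $p_0=0$ and $p_1>0$, the classical non-oscillating offspring laws are those that embed in a continuous time branching process; see \cite{KMa} and the conjecture recalled in \cite[Section~1]{CLR}. The following law is non-oscillating but not embeddable. We do not know whether such an example has been recorded before. Let
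\[
f(s)=2-\sqrt{5-\frac4{(2-s)^2}} .
\]
This is the composition of the probability generating functions $2-\sqrt{4-3s}$ and $\frac13\big(4(2-s)^{-2}-1\big)$. It has $p_0=0$, $p_1=1/4$ and $m=4$. Since $(2-f(s))^2=5-4(2-s)^{-2}$, one checks directly that its Koenigs function is
\[
Q(s)=\frac{3s(4-s)}{4(1-s)(3-s)} .
\]
The function $\lambda e^{k(\lambda)}=\lambda Q(\varphi(\lambda))$ is multiplicatively periodic. It has a limit as $\lambda\to0^+$, because $Q$ has a simple pole at $1$. So it is constant, and $A$ is constant in Theorem~\ref{main}(b).

Suppose that $f=f_1$ for the semigroup $(f_t)_{t\ge0}$ of a continuous time branching process. Then $f_t(0)=0$ and $f_t'(0)=4^{-t}$, so
\[
Q(f_t(s))=\lim_{j\to\infty}4^jf_t(f_j(s))=4^{-t}Q(s).
\]
Differentiating at $t=0$ gives
\[
\partial_tf_t(s)\big|_{t=0}=-\log4\cdot\frac{Q(s)}{Q'(s)}=\log4\cdot\Big(-s+\frac{13}{12}s^2-\frac18s^3+\cdots\Big).
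\]
The coefficient of $s^3$ in $f_t$ would therefore be negative for small $t>0$, which is impossible.
\end{example}

\end{document}
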